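# A short proof of the selection theorem for bounded orthonormal systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guédon, Mendelson, Pajor and Tomczak-Jaegermann proved that one can delete $k$ functions from a bounded orthonormal system of size $n$ so that the $L_1$ and $L_2$ norms on the remaining span are equivalent up to $\sqrt{n/k}$ times logarithmic factors. We give an elementary proof of about two pages, based on one telescoping sum and one union bound. It yields the best known estimate, with a slightly better dependence on the uniform bound. In a supplement, the same lemma gives their Bernoulli process inequality with the optimal power of the convexity constant.

## 1. Introduction

Let $\varphi_1,\dots,\varphi_n$ be orthonormal in the complex $L_2$ space of a probability measure, with $\|\varphi_i\|_\infty\le L$. Necessarily $L\ge1$. Write $[n]=\{1,\dots,n\}$. For $I\subset[n]$, let $\rho(I)$ be the least constant such that
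$$\|f\|_2\le\rho(I)\,\|f\|_1\qquad\text{for all }f\in\operatorname{span}\{\varphi_i:i\in I\}.$$
Logarithms are natural, $k$ is an integer, and $C,C'$ denote absolute constants.

### Previous results

Bourgain and Talagrand (see [13]) showed that, for fixed $L$, some set $I$ containing a small fixed proportion of the indices has $\rho(I)=O(\sqrt{\log n\log\log n})$. The main theorem of Guédon, Mendelson, Pajor and Tomczak-Jaegermann covers every proportion.

**Selection theorem** ([6, Theorem 3]).

1. *For $1<k<n$ there is $I$ with $|I|\ge n-k$ and $\rho(I)\le C\mu(\log\mu)^{5/2}$, where $\mu=L\sqrt{(n/k)\log k}$.*
2. *For even $n\ge4$ there is $I$ with $\big||I|-n/2\big|\le C\sqrt n$ such that $\rho(I)$ and $\rho([n]\setminus I)$ are at most $CL\sqrt{\log n}\,(\log\log n)^{5/2}$.*

The factor $\sqrt{\log n}$ is necessary, by an argument of Bourgain recorded in [6]. The proof of the theorem in [6] uses majorizing measures, duality of entropy numbers and Sudakov's inequality.

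Burstein, Iosevich and Krause [4] recently removed the majorizing measures and lowered the exponent $5/2$ to $1/2$. They obtain $\rho(I)\le CM\sqrt{\log(e+M)}$ with $M=L\sqrt{(n/k)\log(2k)}$, and a corresponding splitting. To my knowledge, theirs is the best previous bound and the most elementary previous proof. It has the following stages:

- represent each function by a measure of controlled relative entropy;
- run mirror descent through a hierarchy of thresholds;
- decode approximate squared coefficients from the histories of corrections;
- bound a Rademacher process using the weighted cost of those histories;
- symmetrize to get a uniform two-sided estimate of the empirical second moment, and choose a radius.

### What is new

**Theorem A.** *Let $1\le k<n$ and $K=(n/k)\log(2k)$. If $S$ is a uniformly random $k$-element subset of $[n]$, then with probability at least $3/4$,*
$$\rho([n]\setminus S)\le CL\sqrt{K\log(2K)}.$$

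**Theorem A implies both parts of the selection theorem.** For $1<k<n$ we have $K\le L^2K\le2\mu^2$ and $\mu^2\ge\min(\frac32\log2,\log3)>1.03$. Hence $\log(2K)\le C\log\mu\le C'(\log\mu)^5$, which gives part 1.

For $k=n/2$, both $S$ and its complement are uniformly distributed. So with probability at least $1/2$, these two exact halves both satisfy
$$\rho\le CL\sqrt{\log n\cdot\log(4\log n)}.$$
This gives part 2. The bound is linear in $L$, as part 2 requires. The bound in [4], and the argument as written in [6], also have $L$ inside the last logarithm.

The main contribution is the proof. Both [6] and [4] show that $\sum_{i\in S}|\langle f,\varphi_i\rangle|^2$ concentrates uniformly in $f$. We do not estimate this process. We use only that a random set is unlikely to miss a given large set, and this bounds the decreasing rearrangement of the coefficients directly. There is no chaining, hierarchy of thresholds, Rademacher process or concentration inequality. Beyond Hölder's and Markov's inequalities, the only input is the classical uniform convexity of $L_p$, whose short proof is in the appendix.

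Section 2 proves Theorem A. Section 3, which is not needed for it, reproves the process inequality [6, Theorem 1] with a better constant.

### Credit for ideas

Replacing $L_1$ by $L_p$ with $p$ near $1$ comes from [13, 6]. Charging all corrections to one potential and counting their descriptions is familiar from online learning, and it is central in [3, 4]. Lemma 1 is an explicit relative of Talagrand's chaining bound for 2-convex bodies (see [14, 7]). Temlyakov [15] uses greedy approximation for related entropy bounds. Lemma 2 is in the spirit of $\varepsilon$-net and container arguments [8, 10], and its last step is the double sampling of Vapnik and Chervonenkis [16].

## 2. Proof of Theorem A

Let $E$ be a real or complex Banach space with closed unit ball $B$. Suppose that for some $\lambda\ge1$,
$$\|x\|^2+\lambda^{-2}\|h\|^2\le\tfrac12\big(\|x+h\|^2+\|x-h\|^2\big)\qquad(x,h\in E).\tag{1}$$
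The $L_p$ norm, $1<p\le2$, satisfies (1) with $\lambda^2=1/(p-1)$; see [1] or the appendix.

As in Hilbert space, every nonempty closed convex set $Q\subset E$ has a unique point $u$ of least norm, and
$$\|v-u\|^2\le2\lambda^2\big(\|v\|^2-\|u\|^2\big)\qquad(v\in Q).\tag{2}$$
Indeed, let $d=\inf_{v\in Q}\|v\|$. For $v,w\in Q$, applying (1) at their midpoint gives $\|v-w\|^2\le2\lambda^2(\|v\|^2+\|w\|^2-2d^2)$. So a minimizing sequence converges to some $u\in Q$, and taking $w=u$ gives (2).

Fix $n\ge2$ linear functionals $y\mapsto y[i]$ on $E$, each of norm at most $1$. Put
$$|y|_\infty=\max_{i\le n}|y[i]|,\qquad |y|_2^2=\sum_{i\le n}|y[i]|^2.$$

### 2.1. Greedy approximation

**Lemma 1.** *There are sets $U_0=\{0\},U_1,\dots,U_{n-1}\subset E$ with $|U_t|\le n^{3t}$ such that every $y\in B$ has approximants $u_t\in U_t$ with*
$$\sum_{t=0}^{n-1}|y-u_t|_\infty^2\le12\lambda^2.$$

*Proof.* Cover the unit disc of $\mathbb C$ by $n^2$ closed squares of side $2/n$. A *constraint* is a set $\{z\in E:z[i]\in\Delta\}$, where $i\in[n]$ and $\Delta$ is one of the squares. There are at most $n^3$ constraints, all closed and convex. Let $U_t$ consist of the least-norm points of the nonempty intersections of $t$ constraints, with repetitions allowed. Then $|U_t|\le n^{3t}$.

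Given $y\in B$, start with $Q_0=E$, and always let $u_t$ be the least-norm point of $Q_t$. Choose $i$ maximizing $|y[i]-u_t[i]|$, choose a square $\Delta$ containing $y[i]$, and set
$$Q_{t+1}=Q_t\cap\{z:z[i]\in\Delta\}.$$
Every $Q_t$ contains $y$, so $\|u_t\|\le1$. Since $y[i]$ and $u_{t+1}[i]$ lie in the same square,
$$|y-u_t|_\infty=|y[i]-u_t[i]|\le\frac{\sqrt8}{n}+\|u_{t+1}-u_t\|.$$
As $u_{t+1}\in Q_t$, inequality (2) gives
$$|y-u_t|_\infty^2\le\frac{16}{n^2}+4\lambda^2\big(\|u_{t+1}\|^2-\|u_t\|^2\big).$$
The sum over $0\le t<n$ telescopes and is at most $16/n+4\lambda^2\le12\lambda^2$. ∎

### 2.2. Vectors that vanish on a random set

For $S\subset[n]$, let
$$R(S)=\sup\{|y|_2^2:\ y\in B,\ y[i]=0\text{ for all }i\in S\}.$$

**Lemma 2.** *If $1\le k<n$ and $S$ is a uniformly random $k$-subset of $[n]$, then*
$$\mathbb E R(S)\le700\,\lambda^2\,\frac nk\log(2k).$$

*Proof.* **Step 1: the bound with $\log n$.** Let $b=\lceil5(n/k)\log n\rceil$. For each $t\ge1$ with $bt<n$ and each $u\in U_t$, fix a set $H_t(u)$ of $bt$ indices at which $|u[i]|$ is largest. The probability that $S$ misses $H_t(u)$ is at most $(1-bt/n)^k\le n^{-5t}$. Therefore $S$ meets all of these sets, except with probability at most
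$$\sum_{t\ge1}n^{3t}n^{-5t}\le\frac1n.$$

Suppose that $S$ meets them all, and let $y\in B$ vanish on $S$. Take $u_t$ from Lemma 1 and put $a_t=|y-u_t|_\infty$. Let $y_1^*\ge\dots\ge y_n^*$ be the numbers $|y[i]|$ in decreasing order. We claim that
$$y^*_{bt+1}\le2a_t\qquad(0\le bt<n).\tag{3}$$
For $t=0$ this holds because $u_0=0$. For $t\ge1$, pick $j\in S\cap H_t(u_t)$. Since $y[j]=0$, we have $|u_t[j]|\le a_t$. So for every $i\notin H_t(u_t)$,
$$|y[i]|\le|u_t[i]|+a_t\le|u_t[j]|+a_t\le2a_t.$$
This proves (3).

Cutting the sequence $y^*$ into consecutive blocks of length at most $b$, we get
$$|y|_2^2\le b\sum_{t:\,0\le bt<n}(y^*_{bt+1})^2\le4b\sum_{t=0}^{n-1}a_t^2\le48\,b\lambda^2.$$
On the exceptional event we use $R(S)\le n$. Since $(n/k)\log n>1/2$,
$$\mathbb E R(S)\le48\,b\lambda^2+1\le350\,\lambda^2\,\frac nk\log n.\tag{4}$$
This proves the lemma when $n\le2k$.

**Step 2: from $\log n$ to $\log(2k)$.** Let $n>2k$. Generate $S$ by choosing a uniform $2k$-subset $T\subset[n]$ and then a uniform $k$-subset $S\subset T$. Define $R_T(S)$ like $R(S)$, but using only the functionals indexed by $T$.

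Given $S$, each $i\notin S$ lies in $T$ with probability $k/(n-k)\ge k/n$. So for every $y\in B$ vanishing on $S$,
$$\frac kn|y|_2^2\le\mathbb E\Big[\sum_{i\in T}|y[i]|^2\,\Big|\,S\Big]\le\mathbb E[R_T(S)\mid S].$$
Taking the supremum over $y$ and averaging gives $(k/n)\,\mathbb ER(S)\le\mathbb ER_T(S)$. Now condition on $T$ and apply (4) with $2k$ in place of $n$. This gives $\mathbb ER_T(S)\le700\lambda^2\log(2k)$. ∎

### 2.3. Conclusion

Note that $K\ge1$. Put $q=4+\log K$ and $p=q/(q-1)$. Let $E$ be the span of the $\varphi_i$ with the $L_p$ norm. It satisfies (1) with $\lambda^2=q-1$.

Since $\int|\varphi_i|^q\le L^{q-2}\int|\varphi_i|^2=L^{q-2}$, the functionals
$$f[i]=L^{-(1-2/q)}\int f\,\overline{\varphi_i}$$
have norm at most $1$ on $E$. By orthonormality, $\|f\|_2=L^{1-2/q}|f|_2$ for $f\in E$.

By Lemma 2 and Markov's inequality, $R(S)\le2800\,qK\le53^2qK$ with probability at least $3/4$. On this event, every $f\in\operatorname{span}\{\varphi_i:i\notin S\}$ satisfies
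$$\|f\|_2\le53\sqrt{qK}\,L^{1-2/q}\|f\|_p\le53\sqrt{qK}\,\big(L\|f\|_1\big)^{1-2/q}\|f\|_2^{2/q},$$
where the second step is Hölder's inequality. Rearranging,
$$\|f\|_2\le(53^2qK)^{1/(q-2)}\cdot53\sqrt{qK}\;L\,\|f\|_1.$$
Because $q-2=2+\log K$, the first factor is at most $53\cdot2\cdot e$. Finally, $q\le6\log(2K)$. This proves Theorem A, and with it the selection theorem. ∎

## 3. Supplement: the Bernoulli process inequality

The proof in [6] rests on a process inequality of independent interest. We did not need it, but it also follows from Lemma 1.

**Theorem B.** *Let $E$ satisfy (1), let $X_1,\dots,X_n\in E^*$ with $n\ge2$, and put $\sigma^2=\sup_{y\in B}\sum_i|X_i(y)|^2$. For independent uniform signs $\varepsilon_i$,*
$$\mathbb E\sup_{y\in B}\Big|\sum_{i=1}^n\varepsilon_i|X_i(y)|^2\Big|\le C\lambda\,\sigma\sqrt{\log n}\,\max_i\|X_i\|_*.$$

Theorem 1 of [6] has $\lambda^4T_2(E^*)$ in place of $\lambda$, where $T_2$ is the type 2 constant. To my knowledge, the linear dependence is new. The proof splits the coordinates into approximate level sets, as in [2, 9, 4]. It uses two textbook facts.

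- **Contraction** [11, Theorem 4.12]. If $\psi:\mathbb R\to\mathbb R$ is $\ell$-Lipschitz, $\psi(0)=0$, and $V\subset\mathbb R^d$ is bounded, then $\mathbb E\sup_{v\in V}|\sum\varepsilon_i\psi(v_i)|\le2\ell\,\mathbb E\sup_{v\in V}|\sum\varepsilon_iv_i|$.
- **Bounded differences** [12]. If a function $Z$ of $d$ independent signs changes by at most $c$ when one sign is flipped, then $\mathbb P(Z>\mathbb EZ+c\sqrt{ds/2})\le e^{-s}$ for $s>0$.

*Proof.* Treating real and imaginary parts separately, we may assume that the scalars are real. Normalize $\max_i\|X_i\|_*=1$, write $y[i]=X_i(y)$, and call the supremum $W$. Always $W\le\sigma^2\le\sigma\sqrt n$. So we may assume that $\delta:=\lambda\sqrt{12/n}\le1$. Put $\tau_r=3^{-r}$, and let $m$ be the largest integer with $\tau_m\ge\delta$. Then $0\le m\le\log n$.

**One set of coordinates.** For $\alpha,\beta\in E^*$ we have
$$\tfrac12\big(\|\alpha+\beta\|_*^2+\|\alpha-\beta\|_*^2\big)\le\|\alpha\|_*^2+\lambda^2\|\beta\|_*^2.$$
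To see this, use $\|\gamma\|_*^2=\sup_z(2\gamma(z)-\|z\|^2)$ on the left, and write the two test vectors as $x+h$ and $x-h$. By (1), the left side is at most $\sup_{x,h}\big(2\alpha(x)-\|x\|^2+2\beta(h)-\lambda^{-2}\|h\|^2\big)$, which equals the right side. By induction, $\mathbb E\|\sum_{i\in A}\varepsilon_iX_i\|_*^2\le\lambda^2|A|$ for every $A\subset[n]$.

For $\tau>0$ define
$$Z(A,\tau)=\sup_{z\in B}\Big|\sum_{i\in A}\varepsilon_i\min(z[i]^2,\tau^2)\Big|.$$
Contraction with $\ell=2\tau$ gives $\mathbb EZ(A,\tau)\le4\lambda\tau\sqrt{|A|}$. By bounded differences with $c=2\tau^2$, with probability at least $1-e^{-s}$,
$$Z(A,\tau)\le\tau\sqrt{|A|}\,\big(4\lambda+\tau\sqrt{2s}\big).\tag{5}$$

**Union bound.** For $1\le r\le m$ and $0\le t<n$, let $\mathcal A_{r,t}$ be the family of sets
$$\{i:\ |u[i]|>2\tau_r,\ |v[i]|\le2\tau_{r-1}\},\qquad u\in U_t,\quad v\in U_0\cup\dots\cup U_t.$$
It has at most $n^{6t+1}$ members. Apply (5) with $s=8(t+1)\log n$. Outside an event of probability at most $m\sum_{t\ge0}n^{-2t-7}\le1/n$, we have
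$$Z(A,9\tau_r)\le C\tau_r\sqrt{|A|}\,\Big(\lambda+\tau_r\sqrt{(t+1)\log n}\Big)\tag{6}$$
for all $r,t$ and all $A\in\mathcal A_{r,t}$. The exceptional event contributes at most $\sigma$ to $\mathbb EW$. Assume (6) from now on.

**Level sets.** Fix $y\in B$, take $u_t$ from Lemma 1, and put $a_t=|y-u_t|_\infty$. For $0\le r\le m$, let $t_r$ be the least $t$ with $a_t\le\tau_r$. It exists because $\min_ta_t\le\delta$, and $0=t_0\le t_1\le\dots\le t_m$. Since $t<t_r$ implies $\tau_r<a_t$,
$$\sum_{r=1}^m\tau_r^2(t_r+1)\le\frac18+\sum_t\sum_{r:\,\tau_r<a_t}\tau_r^2\le\frac18+\frac98\sum_ta_t^2\le14\lambda^2.\tag{7}$$

Let $D_r=\{i:|u_{t_r}[i]|>2\tau_r\}$. Then
$$\{i:|y[i]|>3\tau_r\}\subset D_r\subset\{i:|y[i]|>\tau_r\},$$
so $\emptyset=D_0\subset D_1\subset\dots\subset D_m$. The disjoint sets $A_r=D_r\setminus D_{r-1}$ belong to $\mathcal A_{r,t_r}$, and $\tau_r<|y[i]|\le9\tau_r$ on $A_r$. In particular, $\sum_r\tau_r^2|A_r|\le\sigma^2$. By (6), Cauchy–Schwarz and (7),
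$$\Big|\sum_{i\in D_m}\varepsilon_iy[i]^2\Big|\le\sum_{r=1}^mZ(A_r,9\tau_r)\le C\sigma\big(\lambda\sqrt m+\lambda\sqrt{14\log n}\big)\le C'\lambda\sigma\sqrt{\log n}.$$
Outside $D_m$ we have $|y[i]|\le3\tau_m<9\delta$. These coordinates contribute at most $9\delta\sum_i|y[i]|\le9\delta\sigma\sqrt n=9\sqrt{12}\,\lambda\sigma$. ∎

**The power of $\lambda$ is optimal.** Take $E=\ell_p^{2^n}$ with $p=n/(n-1)$, and index the coordinates by the subsets $J\subset[n]$. Let $X_i(y)=\sum_{J\ni i}y_J$. Then $\lambda=\sqrt n$ is admissible, $\|X_i\|_*\le2$, and $\sigma\le2\sqrt n$. Testing on the unit vectors gives $W\ge n/2$ for every choice of signs. So $\lambda$ cannot be replaced by $\lambda^\theta$ with $\theta<1$.

## Appendix: inequality (1) in $L_p$

We include the standard computation. We need it only for bounded functions $x,h$ on a probability space. Let $1<p\le2$ and $\eta>0$. For real $s$, put $w=x+sh$, $g=(|w|^2+\eta)^{1/2}$ and $N(s)=\|g\|_p^2$. Then
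$$\partial_s^2(g^p)=p\,g^{p-2}|h|^2-p(2-p)\,g^{p-4}\big(\operatorname{Re}(w\bar h)\big)^2\ge p(p-1)\,g^{p-2}|h|^2.$$
Since $2/p\ge1$, the chain rule gives
$$N''(s)\ge2(p-1)\,\|g\|_p^{2-p}\int g^{p-2}|h|^2\ge2(p-1)\|h\|_p^2.$$
The last step is Hölder's inequality applied to $|h|^p=(g^{p-2}|h|^2)^{p/2}(g^p)^{1-p/2}$. Hence $\frac12(N(1)+N(-1))\ge N(0)+(p-1)\|h\|_p^2$. Letting $\eta\to0$ gives (1) with $\lambda^{-2}=p-1$. ∎

For a textbook account of the earlier approach to the selection theorem, see [5].
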